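\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem{que}[definition]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bb}{\mathfrak b}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\ww}{\mathfrak w}
\newcommand{\xx}{\mathfrak x}
\newcommand{\yy}{\mathfrak y}
\newcommand{\zz}{\mathfrak z}
\newcommand{\rad}[1]{\mathrm{rad}_{\Lambda}^{#1}}
\newcommand{\radb}[1]{\mathrm{rad}_{\bar\Lambda}^{#1}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}^1}
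\newcommand{\modfp}{\mathrm{mod}\mbox{-}}

\begin{document}

\title{On the stable rank of special biserial and wild hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact formula for the stable rank of every representation-infinite special biserial algebra, which could previously be computed only up to a finite error. For a string algebra whose quiver has $c$ vertices with two outgoing arrows, the stable rank is less than $\omega\cdot(2c+1)$, and no smaller limit ordinal is such a bound. We then prove the conjecture that the infinite radical of a connected wild hereditary algebra over an algebraically closed field is idempotent. Thus these algebras have stable rank $\omega$. It follows that the stable rank does not characterize the representation type, contrary to a conjecture of Srivastava, Sinha and Kuber.
\end{abstract}

\maketitle

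\section{Introduction}
Let $\Lambda$ be a finite dimensional algebra over an algebraically closed field $k$. The morphisms of $\modfp\Lambda$ that are invisible in the Auslander-Reiten (AR) quiver form the ideal $\rad\omega$. Prest \cite{Prest} filtered this ideal by transfinite powers of the radical, and the ordinal at which the filtration stops is the stable rank $\st(\Lambda)$. Schr\"oer \cite{SchThesis,Sch} proved that $\st(\Lambda)<\omega^2$ for domestic special biserial algebras. In the non-domestic case Gupta, Kuber and Sardar \cite{GKS} considered the meta-torsion-free string algebras. They showed that over these a graph map between string modules has finite rank or rank $\infty$, and deduced that $\omega\leq\st(\Lambda)\leq\omega+2$.

The bound $\st(\Lambda)<\omega^2$ for all special biserial algebras, conjectured in \cite{GKS}, was proved by Srivastava, Sinha and Kuber \cite{SSK}, and carried over to skew-gentle algebras in \cite{SCT}. In \cite{SSK} the stable rank is expressed through densities of certain infinite posets, and an algorithm estimates it up to an error bounded by the number of exceptional band points. This error term persists in the automata-theoretic treatment \cite{SK}. A comparison of the radical filtration with a surface model is proposed in \cite{Sardar}.

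Two conjectures look beyond tame algebras. The first, made in \cite{SSK}, is that the stable rank characterizes the finite-tame-wild trichotomy. The second, recorded by \v S\v tov\'\i\v cek \cite[\S2]{Sto}, is that $\rad\omega$ is idempotent for a wild hereditary artin algebra.

In this paper we first remove the error term. We find the rank of each graph map in $\rad\omega$ for an arbitrary string algebra (Theorem \ref{rank}), and prove that
$$\st(\Lambda)=\omega\cdot R_\Lambda+m_\Lambda$$
whenever there is a band (Theorem \ref{main}). The integer $R_\Lambda$ is read off from the cycles of a quiver with $2\dim_k\Lambda$ vertices, and $m_\Lambda$ is the largest weight of a chain in an explicit finite poset. The formula extends to special biserial algebras (Theorem \ref{biserial}). It contains the bound of \cite{GKS} as a special case (Corollary \ref{dichotomy}), and it replaces $\omega^2$ by a bound that is linear in the size of the quiver and has the best possible coefficient of $\omega$ (Corollary \ref{sharp}).

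The link between ranks and chains in hammocks is due to Schr\"oer. The use of automata comes from Rees \cite{Rees} and \cite{SK}, the finiteness of the set of relevant bands from \cite{SSK}, and Cantor-Bendixson ranks are computed by counting bands in \cite{LPP}. What we add is an exact count of the contribution of band modules, together with a reduction to strings of bounded length.

We then prove the second conjecture for connected algebras over $k$: every morphism over such a wild hereditary algebra has finite rank or rank $\infty$ (Theorem \ref{wild}). The idea is to factor a morphism through a distant module of an AR component, and then to replace that module by a suitable extension. As a consequence every ordinal $\alpha$ with $\omega\leq\alpha<\omega^2$ is the stable rank of both a tame and a wild algebra, so the first conjecture is false (Corollary \ref{trichotomy}). We do not decide whether $\st(\Lambda)<\omega^2$ for all tame algebras.

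Notation and known facts are collected in \S\ref{background}. The combinatorics is developed in \S\ref{states}. Ranks of graph maps are computed in \S\ref{ranks}, and the three classes of algebras are treated in \S\ref{casestring}, \S\ref{casebiserial} and \S\ref{casewild}. The proof for wild hereditary algebras depends only on \S\ref{radical}. We end with a question in \S\ref{future}.

\section{Background}\label{background}
\subsection{Powers of the radical}\label{radical}
Modules are finite dimensional. The finite powers of the radical $\rad{}$ of $\modfp\Lambda$ are the usual ones. For a limit ordinal $\lambda$ and $n\in\N$ put $\rad\lambda=\bigcap_{\nu<\lambda}\rad\nu$ and $\rad{\lambda+n}=(\rad\lambda)^{n+1}$. The intersection of all powers is the \emph{stable radical} $\rad\infty$. The \emph{stable rank} $\st(\Lambda)$ is the least $\nu$ with $\rad\nu=\rad{\nu+1}$, or equivalently with $\rad\nu=\rad\infty$. A morphism has \emph{rank} $\nu$ if it lies in $\rad\nu\setminus\rad{\nu+1}$, and rank $\infty$ if it lies in $\rad\infty$.

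We use three standard facts about indecomposable modules $X,Y$; see \cite[V.7]{ARS} and \cite{IT}.
\begin{itemize}
\item[(R1)] Each $f\in\rad n(X,Y)$ is a sum of maps $hg$, where $g$ is a composite of $n$ irreducible maps between indecomposables.
\item[(R2)] If the AR quiver has no path of length $\geq0$ from $X$ to $Y$, then $\Hom(X,Y)=\rad\omega(X,Y)$.
\item[(R3)] A composite of $n$ irreducible maps along a sectional path has rank $n$.
\end{itemize}

\subsection{Strings and hammocks}
From here to the end of \S\ref{casestring}, $\Lambda=k\mathcal Q/\langle\rho\rangle$ is a string algebra with at least one band. We follow the conventions of \cite[\S2]{GKS}. Strings are written from right to left, $B$ is the inverse of the arrow $b$, and the sign functions $\sigma,\varepsilon$ are fixed. If $\xx=\zz\uu$ with $\uu$ finite, we call $\uu$ a \emph{prefix} of $\xx$.

For a vertex $v$ and $i=\pm1$, let $H(v,i)$ be the set of finite strings and left $\N$-strings $\xx$ such that $\xx1_{(v,i)}$ is defined. We call its elements \emph{words}. A finite word $\uu$ can be extended by at most one direct syllable $a$ and at most one inverse syllable $B$. Hence the rule
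$$\zz a\uu<\uu<\zz'B\uu$$
defines a total order on $H(v,i)$. The \emph{cone} of $\uu$ is the set of words with prefix $\uu$. Direct and inverse strings have length less than $\dim_k\Lambda$, so a cone is an interval with finite endpoints. Intervals always include their endpoints.

The cones and the singletons of finite words generate a compact metrizable topology on $H(v,i)$. Intervals are closed, and those with finite endpoints are also open. An infinite word is approached by its prefixes from both sides. We write $K^{(r)}$ for the $r$-th Cantor-Bendixson derivative of a space $K$. If $K$ is compact metrizable, then $K^{(r+1)}=\emptyset$ exactly when $K^{(r)}$ is finite. If $K$ is moreover uncountable, then no derivative is empty.

\subsection{Positions and graph maps}\label{graphmaps}
A \emph{position} is a pair $p=(\xx,\yy)\in H(v,1)\times H(v,-1)$ such that $\xx\yy^{-1}$ is either a finite string or $^\infty\bb^\infty$ for a band $\bb$. We speak of \emph{string positions} and \emph{band positions} accordingly. Positions at the same vertex are ordered coordinatewise. By periodicity, a band position is determined by either of its coordinates.

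The indecomposable modules are the string modules and the band modules $\mathrm B(\bb,V)$, where $V$ is an indecomposable $k[T,T^{-1}]$-module \cite{BR}. We fix one in each isomorphism class. By construction each is a direct sum of vector spaces $M=\bigoplus_pM_p$, indexed by the positions on its string or band. Each $M_p$ is a copy of $k$ or of $V$, and the syllables give isomorphisms between neighbouring summands. A morphism $f:M\to N$ therefore has components $f_{qp}:M_p\to N_q$.

Let $p=(\xx,\yy)$ and $q=(\xx',\yy')$ be positions of $M$ and $N$ with $p<q$. The longest common prefixes $\xx_0$ of $\xx,\xx'$ and $\yy_0$ of $\yy,\yy'$ are finite. The inequality says that $\ww=\xx_0\yy_0^{-1}$ is a factor substring of $\xx\yy^{-1}$ and an image substring of $\xx'\yy'^{-1}$. Given a linear map $\varphi:M_p\to N_q$, transport it to each vertex of $\ww$ and add the results. This gives the \emph{graph map}
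$$g(p,q,\varphi):M\to N,$$
whose $(q,p)$-component is $\varphi$. It strictly raises positions, so it lies in $\rad{}$.

By \cite{CB,Kra}, the space $\Hom(M,N)$ is spanned by these maps, together with the identity if $M=N$ is a string module, and the maps induced by $k[T,T^{-1}]$-linear maps if $M$ and $N$ have the same band. We reserve the name graph map for the maps $g(p,q,\varphi)$. The following facts are immediate.
\begin{itemize}
\item[(G1)] If $f_{qp}\neq0$ then $p\leq q$. If all components $f_{pp}$ vanish then $f$ is a sum of graph maps $g(p,q,f_{qp})$.
\item[(G2)] Let $f\in\rad{}$. Then $f_{pp}=0$ for a string position $p$, and $f_{pp}$ is a non-invertible $k[T,T^{-1}]$-linear map for a band position $p$.
\end{itemize}
Finally we attach to $p<q$ the compact space
$$K(p,q):=[\xx,\xx']\sqcup[\yy,\yy'].$$

\section{The state quiver of a string algebra}\label{states}
\subsection{Heights of states}
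A \emph{state} is a lazy, direct or inverse string. There are $d:=2\dim_k\Lambda$ states. The state $\langle\uu\rangle$ of a finite word $\uu$ is its longest direct or inverse left substring, or $\uu$ itself if $\uu$ is lazy. For a syllable $\alpha$, the word $\alpha\uu$ is a string if and only if $\alpha\langle\uu\rangle$ is, and then the two have the same state.

The \emph{state quiver} $\Gamma$ has the states as vertices, and an arrow $s\to\langle\alpha s\rangle$ whenever $\alpha s$ is a string. This arrow is called direct or inverse according as $\alpha$ is. The elements of $H(v,i)$ are the directed walks in $\Gamma$ from $1_{(v,i)}$. More generally the cone of $\uu$ is the ordered space of walks from $\langle\uu\rangle$.

By a \emph{cycle} we mean a directed cycle without repeated vertices. Every cycle has both direct and inverse arrows. An \emph{exit} of a cycle $C$ is an arrow that starts on $C$ but is not an arrow of $C$. By a \emph{component} of $\Gamma$ we mean a strongly connected component containing a cycle. It is \emph{simple} if it consists of a single cycle.

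\begin{definition}\label{defR}
The \emph{height} $h(s)$ of a state $s$ is $\infty$ if a non-simple component can be reached from $s$. Otherwise it is the largest number of components met by a walk from $s$. For a cycle $C$ put
\begin{align*}
h^+(C)&:=1+\max\{h(t)\mid t\text{ is the target of an inverse exit of }C\},\\
h^-(C)&:=1+\max\{h(t)\mid t\text{ is the target of a direct exit of }C\},
\end{align*}
where $\max\emptyset=0$. Let $R=R_\Lambda$ be the least positive integer that is at least as large as every finite value of $h^+$ and $h^-$.
\end{definition}

The height of the cone of $\uu$ is $h(\langle\uu\rangle)$.

\begin{lemma}\label{cones}
A cone of height $\infty$ is uncountable. A cone of finite height $h$ is countable, its $h$-th derivative is finite and non-empty, and $h\leq R$.
\end{lemma}
\begin{proof}
A non-simple component has a vertex with two closed walks beginning with different arrows. Concatenating them gives uncountably many infinite walks.

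For states $s$ of finite height we use induction along reachability. If $s$ lies on no cycle, its cone consists of one point and the cones of its successors, and the claims follow. Otherwise $s$ lies on a simple component $C$. Its cone consists of the infinite walk $\zz$ around $C$ and a sequence of isolated points and cones converging to $\zz$, in which every exit of $C$ occurs infinitely often. So the last non-empty derivative is $\{\zz\}$, and its order is $\max\{h^+(C),h^-(C)\}=h(s)$. This is at most $R$.
\end{proof}

\subsection{Countable intervals}
Let $I=[\xx,\xx']$ with $\xx<\xx'$, and let $\xx_0$ be the longest common prefix of the endpoints. The \emph{lower leg} of $I$ is the walk formed by the states of the prefixes $\uu$ of $\xx$ with $|\uu|>|\xx_0|$. For such a $\uu$, if $B\uu$ is a string but not a prefix of $\xx$, we say that the cone of $B\uu$ is \emph{attached} at $\uu$. The \emph{upper leg} and its attached cones are defined dually, using $\xx'$ and direct syllables.

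The interval $I$ is the disjoint union of its attached cones and a set consisting of the endpoints and some of their prefixes. A sequence of points from distinct attached cones can accumulate only at an endpoint.

\begin{proposition}\label{intervals}
The interval $I$ is countable if and only if all its attached cones have finite height. In that case the following statements, and their duals for the upper leg, hold.
\begin{enumerate}
\item If the prefixes of lengths $i<j$ on the lower leg have the same state, then the cones attached at lengths $i,\dots,j-1$ have height less than $R$.
\item If $\xx$ is infinite, then its walk eventually runs around a cycle $C$, and $\xx\in I^{(R)}$ if and only if $h^+(C)=R$.
\item The set $I^{(R)}$ is finite.
\end{enumerate}
\end{proposition}
\begin{proof}
The first assertion follows from Lemma \ref{cones}.

(1) Each arrow of the closed walk from $i$ to $j$ lies on a cycle $C$ made of arrows of that walk. Every inverse exit of $C$ gives an attached cone. So $h^+(C)$ is finite, and hence at most $R$.

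(2) Suppose that the walk leaves some state infinitely often by each of two arrows. Both arrows then lie in one component, which is not simple, and the inverse arrow gives attached cones of height $\infty$. So there is no such state, and the walk eventually follows a cycle $C$. Near $\xx$ the attached cones come from the inverse exits of $C$, each occurring infinitely often. Thus $\xx$ has Cantor-Bendixson rank $h^+(C)$ in $I$. This is finite, hence at most $R$.

(3) By (1) and its dual, only finitely many attached cones have height $R$. Now apply Lemma \ref{cones}.
\end{proof}

\begin{rmk}\label{effective}
For a state $s$ of finite height, let $n(s)$ be the size of the $R$-th derivative of its cone. By the proof of Lemma \ref{cones}, $n(s)=0$ if $h(s)<R$, and $n(s)=1$ if $h(s)=R$ and $s$ lies on a cycle. Otherwise $n(s)=\sum_{s\to t}n(t)$. For countable $I$, the number $|I^{(R)}|$ is the sum of $n$ over the attached cones, plus the number of infinite endpoints that satisfy (2) or its dual. So if the endpoints of $I$ are finite or periodic, both its countability and $|I^{(R)}|$ can be read off from $\Gamma$.
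\end{rmk}

\subsection{Chains of positions}
For $r\geq0$, an \emph{$r$-chain} of length $n\geq1$ from $p$ to $q$ is a chain of positions $p=p_0<\dots<p_n=q$ with $K(p_{i-1},p_i)^{(r)}\neq\emptyset$ for all $i$. Let $\ell_r(p,q)\in\N\cup\{\infty\}$ be the supremum of their lengths, taken to be $0$ if there are none. Thus $\ell_r(p,q)>0$ if and only if $K(p,q)^{(r)}\neq\emptyset$.

\begin{definition}
For $p<q$ and $r\geq1$ put
$$\mu_r(p,q):=|K(p,q)^{(r)}|-\delta_p-\delta_q,$$
where $\delta_p$ is $1$ if both coordinates of $p$ lie in $K(p,q)^{(r)}$ and is $0$ otherwise, and similarly for $\delta_q$.
\end{definition}

\begin{lemma}\label{chains}
Let $p<q$ and $K=K(p,q)$.
\begin{enumerate}
\item For $r\geq1$, the supremum of the lengths of the $r$-chains from $p$ to $q$ whose inner terms are string positions is $\mu_r(p,q)$, read as $\infty$ if $K^{(r)}$ is infinite.
\item For $r\geq0$, we have $\ell_r(p,q)=\infty$ if and only if $\ell_{r+1}(p,q)>0$.
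\end{enumerate}
\end{lemma}
\begin{proof}
In the notation of \S\ref{graphmaps} put $o=(\xx_0,\yy_0)$, so that $p\leq o\leq q$. We claim that every pair $(\xx'',\yy'')$ of finite words between $p$ and $o$, or between $o$ and $q$, is a position.

Otherwise a relation runs through the base point. Up to symmetry it is formed by an inverse prefix $\uu$ of $\xx''$ and a direct prefix $\vv$ of $\yy''$. The cone of $\uu$ is closed upwards and that of $\vv$ is closed downwards. If the pair lies between $p$ and $o$, then $\uu$ is a prefix of $\xx_0$, hence of $\xx$, and $\vv$ is a prefix of $\yy$. If it lies between $o$ and $q$, then $\uu$ is a prefix of $\xx'$, and $\vv$ is a prefix of $\yy_0$, hence of $\yy'$. Both are impossible since $p$ and $q$ are positions.

(1) The points of $K^{(r)}$ are infinite words. In a chain of the given kind each of them lies in exactly one step $K(p_{i-1},p_i)$. The two coordinates of $p$ lie in the first step and those of $q$ in the last. This gives the upper bound.

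Conversely let $S\subseteq K^{(r)}$ be finite. By the claim we can pass from $p$ through $o$ to $q$ along string positions, raising one coordinate at a time and crossing at most one point of $S$ in each step. The only exception is that, if $p$ is a band position, the first step must raise both coordinates. We choose that step so short that it contains no point of $S$ other than coordinates of $p$, and we do the same at $q$. Each step is open in $K$, so a step meeting $S$ has non-empty $r$-th derivative. Merging the other steps with their neighbours gives the lower bound.

(2) We must show that $\ell_r(p,q)=\infty$ if and only if $K^{(r)}$ is infinite. For $r=0$ this follows from the claim, since an infinite interval contains infinitely many finite words. Let $r\geq1$. If $K^{(r)}$ is infinite, use (1). For the converse, an infinite word is a coordinate of at most one position, so it lies in at most two steps of any chain. Hence $\ell_r(p,q)\leq2|K^{(r)}|$.
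\end{proof}

\begin{definition}\label{defm}
Let $\mathcal P_\Lambda$ be the finite poset consisting of the string positions whose coordinates have length less than $3d$ and the positions on bands of length at most $d$. Put
$$m_\Lambda:=\max\sum_{i=1}^n\mu_R(p_{i-1},p_i),$$
where the maximum is over the chains $p_0<\dots<p_n$ in $\mathcal P_\Lambda$, $n\geq0$, for which every $K(p_{i-1},p_i)$ is countable.
\end{definition}

This is a non-negative integer by Proposition \ref{intervals}(3), and Remark \ref{effective} evaluates each term.

\begin{proposition}\label{pumping}
The supremum of $\ell_R(p,q)$ over all $p<q$ with $K(p,q)$ countable is $m_\Lambda$.
\end{proposition}
\begin{proof}
For a chain as in Definition \ref{defm}, Lemma \ref{chains}(1) shows that the sum is at most $\ell_R(p_0,p_n)$. Also $K(p_0,p_n)$ is the union of the steps, so it is countable.

Conversely take an $R$-chain of length $\ell$ from $p$ to $q$, where $K(p,q)$ is countable. Delete its inner string positions. The remaining chain $p=p_0<\dots<p_n=q$ has $\sum\mu_R(p_{i-1},p_i)\geq\ell$. By Proposition \ref{intervals}(2) its band positions have period at most $d$, so they lie in $\mathcal P_\Lambda$. It remains to move $p_0$ and $p_n$ into $\mathcal P_\Lambda$, if they are string positions, without changing the sum.

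Suppose that $p_0$ is a string position, and let $\xx\leq\xx'$ be corresponding coordinates of $p_0$ and $p_1$, with longest common prefix $\xx_0$. We delete closed walks, never touching the first $d$ syllables of a word. Relations through the base point involve only these syllables, so positions remain positions.

If $|\xx_0|\geq2d$, then $\xx_0$ contains a closed walk between lengths $d$ and $2d$. Delete it from both $\xx$ and $\xx'$. If $p_1$ is a band position, we choose this walk to be one period of $\xx'$, so that $\xx'$ is unchanged. This is possible because a state is determined by the last $d$ syllables. If $p_1$ is a string position then $n=1$, and no other step is affected. The new interval is isomorphic to the old one. Repeating this, we may assume that $|\xx_0|<2d$.

If now $|\xx|\geq3d$, then the lower leg contains a closed walk between lengths $2d$ and $3d$. Delete it from $\xx$. By Proposition \ref{intervals}(1), the interval loses only finitely many isolated points and cones of height less than $R$. So it stays countable and $\mu_R(p_0,p_1)$ is unchanged. Repeating this gives $|\xx|<3d$. The other coordinate of $p_0$ is treated in the same way, and $p_n$ dually.
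\end{proof}

\section{Computation of stable ranks}
\subsection{Ranks of graph maps}\label{ranks}
We first show that every intermediate position gives a factorization, including the band positions.

\begin{lemma}\label{factor}
Let $p<s<q$ be positions, and let $g(p,q,\varphi):M\to N$ be a graph map such that $\varphi$ has one-dimensional image. Then there are an indecomposable $L$ having the position $s$, and linear maps $\psi_1,\psi_2$ with one-dimensional images, such that
$$g(p,q,\varphi)=g(s,q,\psi_2)\,g(p,s,\psi_1).$$
\end{lemma}
\begin{proof}
Align the three words at $p,s,q$, and number their vertices by integers with the base point at $0$. The graph maps for $(p,s)$ and $(s,q)$ are sums over finite intervals $J_1,J_2\subset\Z$ containing $0$. As cones are intervals, the graph map for $(p,q)$ is a sum over $J_1\cap J_2$. The composite has one term for each $(i_1,i_2)\in J_1\times J_2$ such that $i_1$ and $i_2$ give the same position of $L$.

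If $s$ is a string position, this means $i_1=i_2$, and any factorization of $\varphi$ through $k$ will do.

Suppose that $s$ lies on a band $\bb$. Then the condition is $i_1-i_2=j|\bb|$ for some $j\in\Z$, and the term is a transport of $\psi_2T^{\pm j}\psi_1$. Here $|j|\leq e$ for some $e$ depending only on $J_1$ and $J_2$. Take $L=\mathrm B(\bb,V)$ with $V=k[T]/(T-1)^{2e+1}$. The elements $T^j$, $|j|\leq e$, form a basis of $V$. Choose $\psi_1$ with image $k\cdot1$ and the same kernel as $\varphi$. Choose $\psi_2$ with $\psi_2\psi_1=\varphi$ and $\psi_2(T^j)=0$ for $0<|j|\leq e$. Then only the terms with $i_1=i_2$ survive.
\end{proof}

\begin{theorem}\label{rank}
Let $M,N$ be indecomposable, $r\geq1$ and $m\geq0$. Then $\rad{\omega\cdot r+m}(M,N)$ is spanned by the graph maps $g(p,q,\varphi)$ with $\ell_r(p,q)>m$. The rank of a non-zero graph map $g(p,q,\varphi)$ is
\begin{itemize}
\item finite, if $K(p,q)$ is finite;
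\item $\omega\cdot r+(\ell_r(p,q)-1)$, if $K(p,q)^{(r)}$ is finite and non-empty for some $r$ with $1\leq r\leq R$;
\item $\infty$, if $K(p,q)$ is uncountable.
\end{itemize}
These cases are exhaustive.
\end{theorem}
\begin{proof}
We prove two statements by induction on $r$.
\begin{itemize}
\item[(a)] If $\ell_r(p,q)>m$, then every $g(p,q,\varphi)$ lies in $\rad{\omega\cdot r+m}$.
\item[(b)] If $f\in\rad{\omega\cdot r+m}$ and $f_{qp}\neq0$, then $p<q$ and $\ell_r(p,q)>m$.
\end{itemize}
In (a) we may assume by linearity that $\varphi$ has one-dimensional image.

Let $r=1$ and $m=0$. In (a) we have $\ell_0(p,q)=\infty$ by Lemma \ref{chains}(2). So Lemma \ref{factor} writes the graph map as a product of arbitrarily many radical maps.

For (b), the $(q,p)$-component of a product of $n$ radical maps between indecomposables is, by (G1), a sum over sequences $p=p_0\leq\dots\leq p_n=q$. Suppose that $p=q$ is a string position, or that $p<q$ and $K(p,q)$ is finite. Then there are only finitely many positions between $p$ and $q$, all of them string positions. By (G2) only strictly increasing sequences contribute, so the component vanishes for large $n$. Suppose that $p=q$ is a band position. Then the component is a product of $n$ non-invertible maps between indecomposable $k[T,T^{-1}]$-modules, starting at $M_p$ and ending at $N_p$. It vanishes for large $n$, because the category of finite dimensional $k[T,T^{-1}]$-modules has zero infinite radical. This proves (b).

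For fixed $r$, the case $m=0$ implies the case of every $m$: use Lemma \ref{factor} for (a), and multiply matrices of components for (b). Intersecting over $m$ and applying Lemma \ref{chains}(2) gives both statements for $r+1$ and $m=0$. This completes the induction.

The spanning assertion follows from (a), (b) and (G1), and the first two values of the rank follow from (a) and (b). The cases are exhaustive by Proposition \ref{intervals}(3). The same proposition shows that $\ell_{R+1}(p,q)$ is $0$ if $K(p,q)$ is countable, while it is $\infty$ otherwise. Hence $\rad{\omega\cdot(R+1)}=\rad{\omega\cdot(R+1)+1}=\rad\infty$, which gives the last value.
\end{proof}

\subsection{The case of string algebras}\label{casestring}
\begin{theorem}\label{main}
Let $\Lambda$ be a string algebra with at least one band. With $R_\Lambda$ and $m_\Lambda$ as in Definitions \ref{defR} and \ref{defm}, we have
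$$\st(\Lambda)=\omega\cdot R_\Lambda+m_\Lambda.$$
\end{theorem}
\begin{proof}
By Theorem \ref{rank} and Proposition \ref{pumping}, we have $\rad{\omega\cdot R+m}=\rad\infty$ if and only if $m\geq m_\Lambda$. It remains to show that $\st(\Lambda)\geq\omega\cdot R$. For $R=1$ this follows by applying (R3) in a tube of band modules.

Let $R\geq2$. By symmetry assume that $h^+(C)=R$ for a cycle $C$. Choose a finite word $\uu$ whose state is the source of a direct arrow of $C$. Let $\uu_n$ be its extension by $n$ turns around $C$, so that $\uu_n<\uu$. The cones attached to $[\uu_n,\uu]$ come from the inverse exits of $C$, each occurring $n$ times. So the $(R-1)$-th derivative of this interval is finite and has at least $n$ points.

Pair $\uu_n$ and $\uu$ with the lazy word of the opposite sign to get string positions. By Lemma \ref{chains}(1) and Theorem \ref{rank}, the resulting graph map has rank at least $\omega\cdot(R-1)+(n-1)$ and less than $\omega\cdot R$. As $n$ is arbitrary, $\st(\Lambda)\geq\omega\cdot R$.
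\end{proof}

The next result recovers the bound of \cite[Corollary~4.3.4]{GKS} from the dichotomy established there.

\begin{corollary}\label{dichotomy}
Every graph map between string modules has finite rank or rank $\infty$ if and only if every state has height $0$ or $\infty$. In that case $R_\Lambda=1$ and $m_\Lambda\leq2$.
\end{corollary}
\begin{proof}
The endpoints of a cone of finite positive height, paired with a lazy word, give a graph map between string modules whose rank is an infinite ordinal.

Suppose that there is no such cone. Then $R=1$, and the only infinite words in a countable interval are endpoints. So a countable $K(p,q)$ is finite if $p$ and $q$ are string positions. In general, if $K(p,q)$ is countable then no band position lies strictly between $p$ and $q$. Hence $\ell_1(p,q)=\mu_1(p,q)$, and this is the number of band positions among $p$ and $q$.
\end{proof}

\begin{example}\label{GP}
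Let $\Lambda=k\langle a,b\rangle/\langle a^2,b^3,ab,ba\rangle$. All heights are $\infty$. The four cycles of $\Gamma$ spell the bands $aB$, $aB^2$ and their inverses. For each of the two bands, one orientation has a direct exit and the other an inverse exit. By Proposition \ref{intervals}, $K(p,q)$ is uncountable whenever $p$ or $q$ is a band position. Thus $m_\Lambda=0$ and $\st(\Lambda)=\omega$.
\end{example}

\begin{corollary}\label{sharp}
If exactly $c$ vertices of $\mathcal Q$ have two outgoing arrows, then $\st(\Lambda)<\omega\cdot(2c+1)$. For each $c\geq1$ there is such a string algebra with $\st(\Lambda)>\omega\cdot2c$.
\end{corollary}
\begin{proof}
We claim that $\Gamma$ has $R$ disjoint cycles. This is clear if $R=1$. Otherwise some cycle $C$ has an exit whose target $t$ has height $R-1$. Then $R-1$ simple components can be reached from $t$. The cycle $C$ cannot be reached from $t$, as it would then lie in a non-simple component. This proves the claim.

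On each cycle some inverse syllable $B$ is followed by a direct syllable $a$. The cycle then passes through the state $\langle aB\rangle=a$, and the distinct arrows $a,b$ have the same source. There are $2c$ such states, so $R\leq2c$.

For the second assertion take vertices $1,\dots,c+2$, arrows $a_i,b_i:i\to i+1$ for $1\leq i\leq c$, an arrow $a_{c+1}:c+1\to c+2$, and a loop $a_{c+2}$ at $c+2$. Let $\rho$ consist of all paths of length two other than the $a_{i+1}a_i$. The components of $\Gamma$ are the cycles $C_i=\{a_i,B_i\}$ and $C_i'=\{A_i,b_i\}$ for $1\leq i\leq c$. There is a walk that meets $C_1,\dots,C_c$, turns at the loop, and meets $C'_c,\dots,C'_1$. So $R=2c$, and there is a cone of height $2c$. Its endpoints give a graph map whose rank is an ordinal $\geq\omega\cdot2c$.
\end{proof}

\subsection{The case of special biserial algebras}\label{casebiserial}
Let $\Lambda$ be a special biserial algebra. Factoring out the socles of its non-uniserial indecomposable projective-injective modules gives a string algebra $\Lambda_0$ \cite{SW,WW}. This reduction is also used in \cite{SSK}. We check that it introduces no error.

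\begin{theorem}\label{biserial}
If $\Lambda$ is a representation-infinite special biserial algebra, then $\st(\Lambda)=\omega\cdot R_{\Lambda_0}+m_{\Lambda_0}$.
\end{theorem}
\begin{proof}
We remove one socle at a time. Let $P$ be a non-simple indecomposable projective-injective module and $\bar\Lambda=\Lambda/\operatorname{soc}P$. It suffices to show that $\st(\Lambda)=\st(\bar\Lambda)$ when $\st(\bar\Lambda)\geq\omega$.

The module $P$ is the only indecomposable that is not a $\bar\Lambda$-module. Radical maps out of $P$ factor through $\pi:P\to P/\operatorname{soc}P$, and radical maps into $P$ factor through $\iota:\operatorname{rad}P\to P$. For the other indecomposables let $\pi$ and $\iota$ be identities. Given an ideal $I$ of $\modfp\bar\Lambda$, let $\widetilde I$ be the ideal of $\modfp\Lambda$ whose maps between indecomposables are the $\iota f\pi$ with $f\in I$. As $\iota f\pi$ determines $f$, the assignment $I\mapsto\widetilde I$ is injective and preserves intersections. It also preserves products, since a passage through $P$ only inserts the $\bar\Lambda$-map $\pi\iota:\operatorname{rad}P\to P/\operatorname{soc}P$.

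This map $\pi\iota$ is radical. Consider a product of $2n+2$ radical maps between indecomposables, and write it as $\iota f\pi$. Each inner occurrence of $P$, and each factor not adjacent to $P$, contributes a radical factor to $f$. Hence
$$\rad{2n+2}\subseteq\widetilde{\radb n}\subseteq\rad n.$$
It follows that $\rad\alpha=\widetilde{\radb\alpha}$ for $\alpha=\omega$, and then for all $\alpha\geq\omega$ by induction. Moreover $\rad n\supseteq\widetilde{\radb n}\supsetneq\rad\omega$ for finite $n$. So the stable ranks agree.
\end{proof}

\subsection{The case of wild hereditary algebras}\label{casewild}
Now let $\Lambda$ be a connected wild hereditary algebra, with AR translation $\tau$. We recall the standard facts that we need; see \cite[VIII]{ARS} and \cite{KerSurvey}.

There are no non-zero maps from regular or preinjective modules to preprojective ones, or from preinjective modules to regular ones. The ideal $\rad\omega$ vanishes on the preprojective component and on the preinjective component. Regular modules are closed under extensions. The functor $\tau$ is an equivalence from modules without projective summands to modules without injective summands, and $\Ext(M,N)\cong D\Hom(N,\tau M)$, where $D$ is the $k$-dual. Wildness enters through the following results, in which $X,Y$ are non-zero regular modules.
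\begin{itemize}
\item[(W1)] There are infinitely many regular components, and each has the form $\Z A_\infty$ \cite{Ringel,KerSurvey}.
\item[(W2)] $\Hom(\tau^nX,Y)=0$ for $n\gg0$ \cite{Kerner}.
\item[(W3)] $\Hom(\tau^{-n}X,Y)\neq0$ and $\tau^{-n}X$ is sincere for $n\gg0$ \cite{Baer,KerSurvey}.
\end{itemize}

Given a quasi-simple module $U$ in a regular component $\mathcal C$, put $U_i=\tau^{-i}U$. We denote the modules of $\mathcal C$ by $[a,b]$ for integers $a\leq b$, where $[a,b]$ is filtered by $U_a,\dots,U_b$ and has the quotient $U_b$, its quasi-top. The arrows of $\mathcal C$ are monomorphisms $[a,b]\to[a,b+1]$ and epimorphisms $[a,b]\to[a+1,b]$. For $b<e$ the sectional path from $[a,b]$ to $[a,e]$ gives an exact sequence
\begin{equation}\label{ray}
0\to[a,b]\to[a,e]\to[b+1,e]\to0.
\end{equation}

Maps with preprojective source are handled by a generation argument in the spirit of Lukas \cite{Lukas}.

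\begin{lemma}\label{preproj}
Let $X,Y$ be indecomposable, with $X$ preprojective and $Y$ not preprojective. Then every $f:X\to Y$ lies in $(\rad\omega)^2$.
\end{lemma}
\begin{proof}
Choose a regular component $\mathcal D$ not containing $Y$, and a module $Z\in\mathcal D$. Choose $j$ such that $\tau^jX$ is non-zero and projective, and put $N=\tau^jY$. Let $N'\subseteq N$ be the sum of the images of all maps from modules of $\mathcal D$. Neither $N'$ nor $N/N'$ has a preprojective summand.

For $n\gg0$ we have $\Ext(\tau^{-n}Z,N')\cong D\Hom(N',\tau^{1-n}Z)=0$ by (W2). So every map $\tau^{-n}Z\to N/N'$ lifts to $N$, and is therefore zero. On the other hand, by (W3), $\tau^{-n}Z$ maps non-trivially to any given indecomposable regular or preinjective module for $n\gg0$. For a preinjective $\tau^iI$ with $I$ injective, this follows from the sincerity of $\tau^{-n-i}Z$. Hence $N'=N$.

As $\tau^jX$ is projective, $\tau^jf$ factors through a direct sum of modules of $\mathcal D$. Therefore so does $f$, and both factors lie in $\rad\omega$ by (R2).
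\end{proof}

The key step is the following construction.

\begin{lemma}\label{extension}
Let $\mathcal C$ be a regular component, labelled as above. There is an indecomposable regular module $Z$ such that for all $a\leq b$ there is an exact sequence
$$0\to[a,b]\xrightarrow{u}E\to\tau^{-b}Z\to0,$$
where $E$ is indecomposable regular, and either $E\notin\mathcal C$ or $E=[c,e]$ with $c>b$.
\end{lemma}
\begin{proof}
Take an indecomposable regular module $Z\notin\mathcal C$. By (W2) and (W3) there is a least $i$ with $\Hom(U_i,Z)\neq0$. Replacing $Z$ by a $\tau$-shift, we may assume that $i=1$. Put $Z_b=\tau^{-b}Z$. Then
\begin{equation}\label{vanish}
\Hom([c,e],Z_b)=0\quad\text{whenever }c\leq e\leq b,
\end{equation}
while $\Ext(Z_b,U_b)\cong D\Hom(U_1,Z)\neq0$. Put $W=[a,b]$. As $\Lambda$ is hereditary, $\Ext(Z_b,W)$ maps onto $\Ext(Z_b,U_b)$. So there is a non-split sequence $0\to W\xrightarrow{u}E\to Z_b\to0$, and $E$ is regular.

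By \eqref{vanish} an idempotent endomorphism $\epsilon$ of $E$ preserves $W$. Replacing $\epsilon$ by $1-\epsilon$ if necessary, we may assume that it vanishes on $W$. It cannot induce the identity on $Z_b$, as the sequence does not split. So it induces zero, and $\epsilon=\epsilon^2=0$. Thus $E$ is indecomposable.

Suppose that $E=[c,e]$ with $c\leq b$. Since $E$ maps onto $Z_b$, \eqref{vanish} gives $e>b$. Let $j:[c,b]\to E$ be the monomorphism in \eqref{ray}. By \eqref{vanish} we have $j=uj'$ for a monomorphism $j':[c,b]\to[a,b]$. Comparing dimensions gives $c\geq a$. By (R3) we have $j\notin\rad\omega$, and so $j'\notin\rad\omega$. By (R2) there is a path from $[c,b]$ to $[a,b]$, which gives $c\leq a$. Thus $j'$ is invertible, and
$$Z_b\cong\operatorname{coker}j\cong[b+1,e]\in\mathcal C,$$
a contradiction.
\end{proof}

\begin{theorem}\label{wild}
For a connected wild hereditary algebra $\Lambda$ we have $\rad\omega=(\rad\omega)^2$. Hence every morphism has finite rank or rank $\infty$, and $\st(\Lambda)=\omega$.
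\end{theorem}
\begin{proof}
Let $0\neq f\in\rad\omega(X,Y)$ with $X,Y$ indecomposable. Then $X$ is not preinjective and $Y$ is not preprojective. By Lemma \ref{preproj} we may assume that $X$ lies in a regular component $\mathcal C$, say $X=[a_0,0]$. Take $Z$ from Lemma \ref{extension} and put $Z_b=\tau^{-b}Z$. By (W2) there is $b_0$ such that the following hold for all $b\geq b_0$.
\begin{enumerate}
\item $\Hom(X,U_i)=0$ for all $i>b$.
\item $\Ext(Z_b,Y)\cong D\Hom(Y,Z_{b-1})=0$.
\item If $Y$ is regular with quasi-top $U'$, then $\Hom(\tau^iU',Z_b)=0$ for all $i\geq0$.
\end{enumerate}

A path of length $n$ from $X$ ends at a module $[a,b]$ with $n=(a-a_0)+b\leq2b-a_0$. Applying (R1) with $n$ large, we write $f$ as a sum of composites
$$X\xrightarrow{g}[a,b]\xrightarrow{h}Y,\qquad b\geq b_0.$$
Fix one of them, and let $u:[a,b]\to E$ be as in Lemma \ref{extension}. By (2) we have $h=h'u$ for some $h':E\to Y$. It suffices to show that $ug$ and $h'$ both lie in $\rad\omega$.

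If $E\notin\mathcal C$, then $ug\in\rad\omega$ by (R2). Otherwise $E$ is filtered by modules $U_i$ with $i>b$, and $ug=0$ by (1).

Suppose that $h'\notin\rad\omega$. By (R2) there is a path from $E$ to $Y$. So $Y$ is regular, and $E$ is filtered by modules $\tau^iU'$ with $i\geq0$. By (3) we get $\Hom(E,Z_b)=0$, although $E$ maps onto $Z_b$. Hence $h'\in\rad\omega$.

Thus $\rad\omega=\rad{\omega+1}$. By (R3) there are morphisms of every finite rank, so $\st(\Lambda)=\omega$.
\end{proof}

\begin{corollary}\label{trichotomy}
There are a connected tame algebra and a connected wild algebra with the same stable rank. Every ordinal $\alpha$ with $\omega\leq\alpha<\omega^2$ is the stable rank of a tame algebra and of a, possibly disconnected, wild algebra.
\end{corollary}
\begin{proof}
The tame algebra of Example \ref{GP} and the path algebra of the quiver with three parallel arrows both have stable rank $\omega$. By \cite[Theorem~2]{SSK}, each $\alpha$ in the given range is the stable rank of a special biserial algebra. Its product with a connected wild hereditary algebra is wild and has stable rank $\max\{\alpha,\omega\}=\alpha$.
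\end{proof}

\subsection{Future directions}\label{future}
Corollary \ref{trichotomy} rules out any characterization of tameness by the stable rank. It leaves open one implication in the conjecture of \cite{SSK}, namely that every tame algebra has stable rank below $\omega^2$. For string algebras, large ordinal ranks come only from the countable parts of hammocks, and wild hereditary algebras have no morphisms of infinite ordinal rank at all. This suggests that tameness may not be the relevant hypothesis.

\begin{que}
Does $\st(\Lambda)<\omega^2$ hold for every finite dimensional $k$-algebra $\Lambda$?
\end{que}

\end{document}
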